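\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{define}{Definition}[subsection]
\newtheorem{example}[define]{Example}
\newtheorem{construction}[define]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[define]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{prop}[define]{Proposition}
\newtheorem{cor}[define]{Corollary}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathscr L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\el}{\mathrm{el}}
\newcommand{\El}{\mathbb E\mathbf{l}}
\newcommand{\spn}{\mathbb S\mathbf{pan}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

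\title{Homotopy Types of Finite Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every simply connected finite complex is the classifying space of a finite monoid, by a recent theorem of Ben-Bassat. This paper treats arbitrary spaces, which may be infinite and need not be simply connected. Using categories of elements, it shows that the classifying spaces of finite monoids are exactly those of finite connected categories in which the endomorphisms of a single object generate the fundamental group. Consequently, finite monoids realize precisely the connected $n$-types with finite fundamental group and finitely generated homotopy groups. Up to $p$-completion they also realize the classifying space of every saturated fusion system.
\end{abstract}

\tableofcontents

\section{Introduction}

A monoid $M$ is a category with one object, and so has a classifying space $BM$. Having only one object costs nothing homotopically. McDuff \cite{McDuff} proved that every connected CW complex is equivalent to some $BM$. Hurwitz \cite{Hurwitz} converted any connected small category into a monoid of the same homotopy type, finitely presented if the category is.

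For \emph{finite} monoids the matter is more delicate. Fiedorowicz realized the 2-sphere with five elements and conjectured that every simply connected finite complex can be realized \cite{Fie84}, \cite{Fie02}. Steinberg \cite{Steinberg} determined the homotopy types of completely simple semigroups. Sweeney \cite{Sweeney} computed many further examples and showed that the realizable spaces are closed under suspension. Martinian and Steinberg \cite{MS} obtained finite wedges of simply connected Moore spaces. Ben-Bassat \cite{BenBassat} has now proved the conjecture, by showing that the mapping cone of any map from a finite connected complex to a realizable space is realizable.

Finite complexes are only a small part of what occurs. The classifying space of a nontrivial finite group is infinite, as are many of Sweeney's examples. This paper takes up the general problem behind the conjecture: \emph{which spaces are classifying spaces of finite monoids?}

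\subsection{Overview and Motivation}

The answer is a finite form of the theorems of McDuff and Hurwitz. Call a finite connected category \emph{anchored} if, for some object $b$, every element of the fundamental group at $b$ is represented by an endomorphism of $b$. A finite monoid is anchored. We show that, conversely, every anchored category has the homotopy type of a finite monoid. The condition cannot be weakened to finiteness of the fundamental group: the real projective plane is the classifying space of a finite poset, but not of a finite monoid.

The method can be phrased in the language of double category theory. Par\'e \cite{Pare} attached a double category of elements to each span-valued lax functor, and Lambert \cite{Lambert} identified the results as the category objects in discrete fibrations. Such an object can be read in two ways. As a functor, it has fibers, which may be as simple as graphs. As a category object, it has ordinary categories of objects and of proarrows, whose homotopy types may be known. Comparing the two readings computes the homotopy type of the base.

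The comparison is made twice. A double category with graphs as fibers shows that an anchored category can be given an object that is a retract of all the others, at the price of some 2-cells. A double category with indiscrete groupoids as fibers then shows that every 2-sphere in the enlarged category comes from a loop of proarrows. Such a loop is exactly the datum needed to adjoin an object that kills the sphere.

Several ingredients have precedents. Adjoining a minimal ideal and computing with projective actions are familiar from \cite{GS}, \cite{Steinberg}, \cite{Sweeney} and \cite{MS}, and the 2-cells just mentioned generalize those of \cite{Steinberg}. Attaching a single cell to a finite monoid is a case of Ben-Bassat's theorem. We prove the case we need directly, so that no argument below depends on \cite{BenBassat}.

\subsection{Organization and Results}

Section 2 sets up the homology of categories and double categories of elements. Section 3 describes two ways of adjoining an object to a category. Section 4 combines them to prove Theorem \ref{main}:
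\[ \{\text{homotopy types of finite monoids}\} = \{\text{homotopy types of anchored categories}\}. \]
In particular every simply connected finite category is realized. The case of posets is Fiedorowicz's conjecture.

Section 5 draws three consequences.
\begin{enumerate}
\item If the fundamental group of a finite connected category is a finite $p$-group, then its classifying space is that of a finite monoid if and only if that same category is anchored (Theorem \ref{pgroup}).
\item A connected $n$-type is the $n$-type of a finite monoid if and only if its fundamental group is finite and its homotopy groups are finitely generated (Theorem \ref{ntypes}).
\item The classifying space of any saturated fusion system, including any exotic one, is the $p$-completed classifying space of a finite monoid (Theorem \ref{fusion}).
\end{enumerate}
The main theorem reduces the problem to finite categories. It does not describe their homotopy types in purely topological terms; the second consequence gives such a description in each finite range of degrees.

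\subsection{Conventions and Notation}

A category is \emph{finite} if it has finitely many arrows. Topological terms applied to categories and functors refer to classifying spaces, and ``equivalence'' means homotopy equivalence. Relative homology of a map is that of its mapping cylinder. A presheaf $W$ is written as a right action: $f\colon c\to c'$ sends $w\in W(c')$ to $wf\in W(c)$. The terminal presheaf is $1$, and $\Z W$ is the free abelian presheaf on $W$. Double categories are strict and have arrows, proarrows and cells, as in \cite{Lambert}.

If $\C$ is connected and $G=\pi_1(\C,b)$, a choice of spanning tree gives a functor $\phi\colon\C\to G$ inducing the identity on fundamental groups. Call such a functor \emph{universal}. Any two are naturally isomorphic.

\section{Elements and Homology}

This section records how homology is computed from elements, first for presheaves of sets and then for presheaves of categories.

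\subsection{Categories of Elements}

The category of elements $\el(W)$ has an object $(c,w)$ for each $w\in W(c)$ and an arrow $(c,wf)\to(c',w)$ for each $f\colon c\to c'$ and $w\in W(c')$. Its nerve preserves colimits and monomorphisms in $W$. Hence $B\,\el(-)$ takes pushouts along monomorphisms to homotopy pushouts. It takes representables to contractible spaces.

Fix a functor $\phi\colon\C\to\Gamma$ to a group, and let $A=\Z\Gamma$, with $\C$ acting on the left through $\phi$. All coefficients below have this form. For an abelian presheaf $U$, the bar complex with terms $\bigoplus_{c_0\to\cdots\to c_n}U(c_n)\otimes A$ is exact in $U$ and computes the right $\Z\Gamma$-modules $\Tor_n(U,A)$. In particular
\[ \Tor_n(\Z W,A)=H_n(\el(W);A), \]
the integral homology of the $\Gamma$-covering of $B\,\el(W)$.

Let $\D\to\C$ be a functor between connected categories and take $A=\Z\pi_1\C$. The functor is surjective on $\pi_1$ exactly when $H_1(\C,\D;A)=0$. By Whitehead's theorem it is an equivalence if it is bijective on $\pi_1$ and $H_*(\C,\D;A)=0$.

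\begin{lemma}\label{retract}
Let $\D\subseteq\C$ be a full subcategory. Suppose that for each $c\in\C$, the functor $\C(c,-)$ on $\D$ is a retract of a representable. Then the inclusion is an equivalence. This applies if every object of $\C$ is a retract of an object of $\D$.
\end{lemma}
\begin{proof}
Each comma category $c/\D$ is a retract of a category with an initial object, hence contractible. Apply Quillen's Theorem A \cite{Quillen}.
\end{proof}

\begin{define}
A functor $j\colon\D\to\C$ is \textbf{free} if each $\C(c,j-)$ is a coproduct of representables. Left Kan extension of presheaves along $j$ is denoted by $j_!$.
\end{define}

\begin{lemma}\label{free}
If $j$ is free, then $j_!$ is exact on abelian presheaves, and the natural map $\Tor^{\D}_*(U,A)\to\Tor^{\C}_*(j_!U,A)$ is an isomorphism. In particular $\el(W)\to\el(j_!W)$ is an isomorphism on homology with coefficients in $A$.
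\end{lemma}
\begin{proof}
Each $(j_!U)(c)$ is naturally a direct sum of values of $U$, so $j_!$ is exact. It takes a resolution of $U$ by sums of representables to such a resolution of $j_!U$. The two resolutions give the same complex on tensoring with $A$.
\end{proof}

\subsection{Double Categories of Elements}

Recall the representation theorem of \cite{Lambert}. For a double category $\mathbb B$, the elements construction is an equivalence between lax functors $\mathbb B^{op}\to\spn$ and \emph{discrete double fibrations} over $\mathbb B$. The latter are double functors that are discrete fibrations both on the categories of objects and on the categories of proarrows.

\begin{construction}[Elements of a Presheaf of Categories]
Regard $\C$ as a double category with only unit proarrows. A lax functor $F\colon\C^{op}\to\spn$ is then a presheaf of categories. Write $F_n$ for the presheaf of $n$-simplices of its nerve. The discrete double fibration $\El(F)\to\C$ is the category object
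\[ \el(F_1)\rightrightarrows\el(F_0). \]
Its classifying space is the realization of the simplicial space $n\mapsto B\,\el(F_n)$. Its homology with coefficients in $A$ is therefore computed by applying the bar complex to the chain complex $\Z F_\bullet$ and totalizing.
\end{construction}

\begin{example}[Indiscrete Fibers]\label{indiscrete}
Let $R$ be a presheaf with nonempty values, and let $F(c)$ be the indiscrete groupoid on $R(c)$. The category of objects of $\El(F)$ is $\el(R)$ and the category of proarrows is $\el(R\times R)$. The fibers are contractible, so
\[ \cdots\to\Z[R^3]\to\Z[R^2]\xrightarrow{\ \partial\ }\Z R\to\Z\to0,\qquad \partial(r_0,r_1)=r_1-r_0, \]
is exact.\end{example}

\begin{lemma}[Graphs as Fibers]\label{graphs}
Let $V\leftarrow E\to V'$ be a span of presheaves on $\C$. Let $F(c)$ be the bipartite graph with vertices $V(c)\sqcup V'(c)$ and edges $E(c)$, regarded as a category. Then $\El(F)$ is the double mapping cylinder of
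\[ \el(V)\leftarrow\el(E)\to\el(V'). \]
If all the graphs $F(c)$ are connected and $U(c)=H_1(F(c))$, then
\[ H_n(\C,\El(F);A)\cong\Tor_{n-2}(U,A). \]
\end{lemma}
\begin{proof}
The nerve of $F$ is obtained by gluing $E\times\Delta^1$ to $V\sqcup V'$, which gives the first statement. The relative homology is computed by applying the bar complex to
\[ \Z E\to\Z V\oplus\Z V'\to\Z, \]
placed in degrees $2,1,0$. The only homology of this complex is $U$, in degree $2$.
\end{proof}

\section{Adjoining Objects}

Each of the two constructions in this section adds one object to a category. In the language of Section 2, each is the category of elements of a lax functor on the indiscrete double category with two objects and four proarrows. That is, one specifies the old-to-old, old-to-new, new-to-old and new-to-new arrows, together with their compositions.

\subsection{Anchored and Grounded Categories}

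\begin{define}
A finite connected category $\D$ is \textbf{anchored} at $b$ if $\End(b)\to\pi_1(\D,b)$ is surjective. It is \textbf{anchored} if this holds for some $b$. A finite category $\C$ is \textbf{grounded} at $0$ if $\End(0)$ is a group and every object has an arrow from $0$ and an arrow to $0$.
\end{define}

\begin{example}\label{monoid}
A finite monoid is anchored. Its image in its fundamental group generates that group, and a finite submonoid of a group is a subgroup.
\end{example}

\begin{remark}\label{xy}
Let $\C$ be grounded and put $H=\End(0)$. Since $H$ is a group, each $x\colon0\to c$ has a retraction. So we may choose $x_c\colon0\to c$ and $y_c\colon c\to0$ with $y_cx_c=1$ and $x_0=y_0=1$. The representable $R=\C(-,0)$ has nonempty values, and $H$ acts freely on it from the left.
\end{remark}

\begin{lemma}\label{normal}
An anchored category is equivalent to a finite category $\D$ anchored at an object $b$ such that $H=\End(b)$ is a group and there are no other arrows into $b$.
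\end{lemma}
\begin{proof}
Let $\D'$ be anchored at $b'$, and let $e$ be an idempotent in the minimal ideal of the finite monoid $\End(b')$. Then $H=e\End(b')e$ is a group with identity $e$. It surjects onto $\pi_1(\D',b')$, because $m$ and $eme$ have the same image there. Adjoin an object $b$ with $\D(b,b)=H$, $\D(b,d)=\D'(b',d)e$ and $\D(d,b)=\emptyset$, composing as in $\D'$. The inclusion $\D'\to\D$ is an equivalence by Lemma \ref{retract}. The arrow $e\colon b\to b'$ identifies each $h\in H$, as a loop at $b$, with the same loop at $b'$. So $\D$ is anchored at $b$.
\end{proof}

\subsection{Adjoining a Ground}

Throughout this subsection let $\D$, $b$ and $H$ be as in Lemma \ref{normal}. Let $\phi\colon\D\to G=\pi_1(\D,b)$ be universal. For each arrow $f$ of $\D$, choose $\hat f\in H$ with $\phi(\hat f)=\phi(f)$. This is possible because $\D$ is anchored.

\begin{construction}[Grounding]\label{grounding}
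Define a presheaf on $\D$, with a free left $H$-action, by
\[ Y=\D(-,b)\ \sqcup\coprod_{d\in\D}H\times\D(-,d). \]
Define functions $\theta\colon Y(d)\to H$ by $\theta(h)=h$ on the first summand and $\theta(h,f)=h\hat f$ on the others. These are $H$-equivariant, though not natural in $d$.

The category $\C$ has the objects of $\D$ and a new object $0$. Put $R(d)=Y(d)$ for $d\in\D$ and $R(0)=H$. For $c\in\C$ and $d\in\D$, set
\[ \C(c,0)=R(c),\qquad \C(c,d)=\D(c,d)\sqcup\{(f,r)\mid f\colon d'\to d\text{ in }\D,\ r\in R(c)\}, \]
where $\D(0,d)=\emptyset$. The pair $(f,r)$ stands for a composite $c\to0\to d'\to d$. Composition extends that of $\D$, the action of $\D$ on $Y$, and the action of $H$ on $R$, by the rules
\[ g\circ(f,r)=(gf,r),\qquad y\circ(f,r)=\theta(yf)\,r,\qquad (f,r)\circ u=(f,r\circ u). \]
Here $g$ is in $\D$, $y$ is in $Y$, and $u$ is arbitrary.

Equivariance of $\theta$ gives $(hr)\circ u=h(r\circ u)$. It follows that $(r\circ u)\circ u'=r\circ(u\circ u')$ for every $r\in R(c)$. Indeed, if $u$ is in $\D$ and $u'=(f,r')$, both sides are $\theta(ruf)r'$. If $u=(f,r')$, both sides are $\theta(rf)(r'\circ u')$. The other cases are action laws. The first and third rules reduce the remaining instances of associativity to these and to associativity in $\D$. Thus $\C$ is a finite category grounded at $0$, and there is an inclusion $j\colon\D\to\C$.
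\end{construction}

\begin{lemma}\label{groundpi}
The functor $j$ is bijective on fundamental groups.
\end{lemma}
\begin{proof}
By the choice of the $\hat f$, we have $\phi(\theta(yf))=\phi(\theta(y))\phi(f)$. So $\phi$ extends to $\C$: use the given map on $\End(0)=H$, and set $\phi(y)=\phi(\theta(y))$ and $\phi(f,r)=\phi(f)\phi(r)$. This proves injectivity.

For surjectivity, let $\iota\colon b\to0$ be the element $1\in\D(b,b)\subseteq Y(b)$. Let $\xi_d=(1_d,1)\colon0\to d$, and let $\eta_d\colon d\to0$ be the element $(1,1_d)\in Y(d)$. These arrows, together with $\D$ and $\End(0)$, generate $\C$. Let $\psi$ be the universal functor on $\C$ given by a spanning tree of $\D$ together with $\iota$. Let $\Gamma_0$ be the image of $\pi_1(\D,b)$.

Since $h\iota=\iota h$, we have $\psi(\End(0))\subseteq\Gamma_0$. Since $\iota\xi_b=1$, we have $\psi(\xi_b)=1$. For $f\colon d\to d'$, the equation $\eta_{d'}f\xi_d=\hat f$ shows that $\psi(\xi_d)\in\Gamma_0$ if and only if $\psi(\eta_{d'})\in\Gamma_0$. This applies to identities too, so connectedness of $\D$ puts all these elements in $\Gamma_0$.
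\end{proof}

\begin{prop}\label{groundhom}
With $A=\Z G$, the module $H_n(\C,\D;A)$ vanishes for $n\ne2$ and is finitely generated and stably free for $n=2$.
\end{prop}
\begin{proof}
The functor $j$ is free, since $\C(c,j-)$ is the coproduct of $\D(c,-)$ and of one copy of $\D(d,-)$ for each $d\in\D$ and $r\in R(c)$. Accordingly, for a presheaf $W$ on $\D$,
\[ (j_!W)(c)=W(c)\sqcup\coprod_{d\in\D}W(d)\times R(c), \]
where $W(0)=\emptyset$. Let $\bar R=H\backslash R$, and let $\bar Y=H\backslash Y$ be its restriction to $\D$. Consider the span
\[ j_!1\longleftarrow j_!\bar Y\longrightarrow\bar R, \]
whose right leg is the counit. It sends $\bar y$ to $\bar y$, and it sends $(\bar y,r)$ to the orbit of $\theta(y)r$, which is the orbit $\bar r$ of $r$. Let $F$ be the corresponding presheaf of graphs.

\emph{The fibers.} For $c\in\D$, the graph $F(c)$ has a vertex $v$ joined by one edge to each element of $\bar R(c)$. Its remaining vertices are the pairs $(d,r)$, and $(d,r)$ is joined to $\bar r$ by one edge $(\bar y,r)$ for each $\bar y\in\bar Y(d)$. The graph $F(0)$ is the same except that $v$ is absent and $\bar R(0)$ is a point.

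Choose $\bar y_d\in\bar Y(d)$ for each $d$. In either case, deleting the edges $(\bar y,r)$ with $\bar y\ne\bar y_d$ leaves a tree. So the fibers are connected, and the cycles $(\bar y,r)-(\bar y_d,r)$ with $\bar y\neq\bar y_d$ form a basis of their first homology. These cycles are natural in $r$. Hence $H_1(F)\cong(\Z R)^k$ for some $k$. Since $R$ is representable, Lemma \ref{graphs} shows that $H_*(\C,\El(F);A)$ is $A^k$, concentrated in degree $2$.

\emph{The total space.} By Lemmas \ref{graphs} and \ref{free} and excision,
\[ H_*(\El(F),\D;A)\cong H_*(\el(\bar R),\el(\bar Y);A). \]
The category $\el(\bar Y)$ is the disjoint union of the group $H$ and of $m$ slice categories, where $m$ is the number of objects of $\D$. The functor $\el(R)\to\el(\bar R)$ is a principal $H$-covering with contractible total space. Its pullback to the component $H$ of $\el(\bar Y)$ is the universal covering of $H$. So that component maps to $\el(\bar R)$ by an equivalence. Hence $H_*(\El(F),\D;A)$ is $A^m$, concentrated in degree $1$.

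The composite $\D\to\El(F)\to\C$ is $j$. The sequence of this triple shows that $H_n(\C,\D;A)=0$ for $n\ne1,2$, and that
\[ 0\to H_2(\C,\D;A)\to A^k\to A^m\to H_1(\C,\D;A)\to0 \]
is exact. The last module vanishes by Lemma \ref{groundpi}, so the sequence splits.
\end{proof}

\subsection{Adjoining a Cap}

The second construction leaves all existing hom-sets unchanged.

\begin{construction}[Capping]\label{capping}
Let $\C$ be a finite connected category and $P$ a nonempty finite presheaf on it. Suppose given objects $q_0,\dots,q_s$ and maps $\gamma_i\colon P\to\C(-,q_i)$. The category $\C^+$ contains $\C$ as a full subcategory and has one further object $t$, with
\[ \C^+(c,t)=P(c),\qquad \C^+(t,c)=\coprod_i\C(q_i,c),\qquad \C^+(t,t)=\{1_t\}\sqcup\coprod_iP(q_i). \]
Write an element $u$ of an $i$-th summand as $ug_i$, where $g_i\colon t\to q_i$ corresponds to the identity of $q_i$. Composition is determined by the action on $P$ and the rule
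\[ g_i\circ p=\gamma_i(p). \]
It is associative by naturality of the $\gamma_i$. The inclusion $j\colon\C\to\C^+$ is free. If $\C$ is grounded at $0$, then so is $\C^+$: the set $P(0)$ is nonempty, and there is an arrow $t\to q_0\to0$.
\end{construction}

\begin{prop}\label{caphom}
For any coefficients $A$ on $\C^+$,
\[ H_n(\C^+,\C;A)\cong\bigl(\widetilde H_{n-2}(\el(P);\Z)\otimes A\bigr)^s. \]
The inclusion is bijective on $\pi_1$ if $\el(P)$ is connected, or if all the $\gamma_i$ are the same map.
\end{prop}
\begin{proof}
The presheaf $j_!W$ agrees with $W$ on $\C$ and has value $\coprod_iW(q_i)$ at $t$. So $j_!P\to\C^+(-,t)$ is injective and misses only $1_t$. This gives an exact sequence
\begin{equation}\label{simple}
0\to j_!\Z P\to\Z\C^+(-,t)\to S\to0,
\end{equation}
where $S$ is $\Z$ at $t$ and zero on $\C$, and every nonidentity arrow acts as zero. The coefficient system is trivial on $\el(P)$, since the arrows $p$ form a cone with vertex $t$. By Lemma \ref{free}, $\Tor_n(S,A)\cong\widetilde H_{n-1}(\el(P);\Z)\otimes A$.

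The set $(j_!1)(t)$ has elements $v_0,\dots,v_s$, and $pg_k$ sends all of them to $v_k$. So the kernel $K$ of the surjection $j_!\Z\to\Z$ is $S^s$, with basis $v_i-v_0$ for $1\le i\le s$. By Lemma \ref{free}, the long exact sequence of $0\to K\to j_!\Z\to\Z\to0$ is that of the pair $(\C^+,\C)$. Thus $H_n(\C^+,\C;A)\cong\Tor_{n-1}(K,A)$, which gives the formula.

Since $P$ is nonempty, the relative $H_1$ vanishes, so $j$ is surjective on $\pi_1$. Let $\phi$ be universal on $\C$. Under either hypothesis, $\kappa_i=\phi(\gamma_ip)\phi(\gamma_0p)^{-1}$ is independent of $p$. Then $\phi(p)=\phi(\gamma_0p)$ and $\phi(g_i)=\kappa_i$ extend $\phi$ to $\C^+$, which proves injectivity.
\end{proof}

To attach 3-cells, we need to know the boundary map as well. Let $\C$ be grounded, with $R=\C(-,0)$, and put $J=\ker(\Z R\to\Z)$. Since $\Z R$ is projective, $H_2(\C;A)\cong\Tor_1(J,A)$. Any map $\gamma=(\gamma_0,\gamma_1)\colon P\to R\times R$ gives $\gamma_1-\gamma_0\colon\Z P\to J$, and hence
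\[ \sigma_\gamma\colon H_1(\el(P);A)\longrightarrow H_2(\C;A). \]

\begin{lemma}\label{boundary}
Let $\C^+$ be the capping of $\C$ along $\gamma_0,\gamma_1\colon P\to R$. Under the isomorphism $H_3(\C^+,\C;A)\cong H_1(\el(P);A)$, the boundary map to $H_2(\C;A)$ is $\sigma_\gamma$, up to sign.
\end{lemma}
\begin{proof}
Composition with $g_1-g_0$ maps the sequence \eqref{simple} to the sequence induced from $0\to J\to\Z R\to\Z\to0$:
\[ \xymatrix{
0\ar[r]& j_!\Z P\ar[r]\ar[d]_{j_!(\gamma_1-\gamma_0)}& \Z\C^+(-,t)\ar[r]\ar[d]^{g_1-g_0}& S\ar[r]\ar[d]&0\\
0\ar[r]& j_!J\ar[r]& \Z\C^+(-,0)\ar[r]& j_!\Z\ar[r]&0.
} \]
The right-hand map sends the generator to $v_1-v_0$. It is therefore the inclusion of $K$, and it induces the boundary map on $\Tor_2$. The claim is naturality of the connecting isomorphisms $\Tor_2\cong\Tor_1$ of the two rows.
\end{proof}

\begin{prop}\label{onemonoid}
Every grounded category is equivalent to a finite monoid.
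\end{prop}
\begin{proof}
Choose $x_c$ and $y_c$ as in Remark \ref{xy}. Let $P$ be the union of all the representables $\C(-,c)$, glued along the monomorphisms $x_c\colon R\to\C(-,c)$. Then $\el(P)$ is contractible. For each $c$, let $\gamma_c\colon P\to\C(-,c)$ be the identity on $\C(-,c)$ and composition with $x_cy_{c'}$ on each other $\C(-,c')$. These agree on $R$, where all of them restrict to $x_c$.

By Proposition \ref{caphom}, $\C$ is equivalent to its capping $\C^+$ along the $\gamma_c$. The element $1_c\in P(c)$ is an arrow $c\to t$ with retraction $g_c$. So every object of $\C^+$ is a retract of $t$, and Lemma \ref{retract} shows that $\C^+$ is equivalent to $\End(t)$.
\end{proof}

\section{The Realization Theorem}

It remains to remove the relative homology created by grounding. The first subsection shows that capping can kill any element of $\pi_2$, and the second completes the proof.

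\subsection{Spheres from Loops of Proarrows}

In this subsection $\C$ is grounded, and $H$, $R$, $x_c$, $y_c$ are as in Remark \ref{xy}. Let $\phi\colon\C\to G$ be the universal functor with $\phi(x_c)=1$ for all $c$, and put $A=\Z G$. Then $H_2(\C;A)=\pi_2B\C$. Since $\phi(f)=\phi(y_{c'}fx_c)$ for $f\colon c\to c'$, the map $H\to G$ is surjective. Let $N$ be its kernel.

\begin{lemma}\label{cross}
The group $N$ is the normal closure in $H$ of the elements
\[ \nu=(y'x)^{-1}(y'x')(yx')^{-1}(yx),\qquad x,x'\colon0\to c,\quad y,y'\colon c\to0. \]
\end{lemma}
\begin{proof}
These elements lie in $N$; let $N'$ be their normal closure. Given $f\colon c\to c'$ and $g\colon c'\to c''$, take $x=x_{c'}$, $x'=fx_c$, $y=y_{c''}g$ and $y'=y_{c'}$. The resulting relation is
\[ (y_{c''}gx_{c'})(y_{c'}fx_c)\equiv y_{c''}gfx_c\pmod{N'}. \]
So $f\mapsto y_{c'}fx_c$ is a functor $\C\to H/N'$ extending the quotient map on $H$. It follows that $H\to H/N'$ factors through $G$, and so $N\subseteq N'$.
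\end{proof}

Let $\Omega_n$ be the $G$-covering of $\el(R^{n+1})$. Its components are the classes of pairs $(w,g)$, with $w\in R(c)^{n+1}$ and $g\in G$, under the relation generated by $(wf,g)\sim(w,\phi(f)g)$.

\begin{lemma}\label{components}
The assignment $(w,g)\mapsto(\phi(w_0)g,\dots,\phi(w_n)g)$ is a bijection $\pi_0\Omega_n\to G^{n+1}$.
\end{lemma}
\begin{proof}
It is well-defined and surjective. Composing with $x_c$ and then with an element of $H$, any pair is related to one of the form $(h,1)$ with $h\in H^{n+1}$. For injectivity it therefore suffices to show that multiplying one coordinate $h_i$ on the right by an element of $N$ does not change the class of $(h,g)$.

The elements of $H$ with this property, for all $h$ and $g$, form a subgroup. It is normal because $(hk,g)\sim(h,\phi(k)g)$ for $k\in H$. So it is enough to treat $\nu$ as in Lemma \ref{cross}. Put
\[ w_i=h_i(y'x)^{-1}y',\qquad w_l=h_l(yx)^{-1}y\quad(l\ne i),\qquad x''=x'(yx')^{-1}(yx). \]
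Then $wx=h$, while $wx''$ is $h$ with $h_i$ replaced by $h_i\nu$. Since $\phi(x'')=\phi(x)$, we get $(wx,g)\sim(wx'',g)$.
\end{proof}

\begin{lemma}\label{loops}
Every element of $H_2(\C;A)$ is the image of a single loop in $\Omega_1$ under
\[ \sigma_{\mathrm{id}}\colon H_1(\Omega_1;\Z)=H_1(\el(R\times R);A)\longrightarrow H_2(\C;A). \]
\end{lemma}
\begin{proof}
Use the double category of Example \ref{indiscrete}. Let $J'$ be the kernel of the surjection $\partial\colon\Z[R^2]\to J$. It is also the cokernel of $\Z[R^4]\to\Z[R^3]$. By Lemma \ref{components}, tensoring the complex $\Z[R^{\bullet+1}]$ with $A$ over $\C$ gives $\Z[G^{\bullet+1}]$, which is exact in positive degrees. Hence $J'\otimes_{\C}A\to\Z[R^2]\otimes_{\C}A$ is injective. By the long exact sequence, $\sigma_{\mathrm{id}}$ is surjective.

The group $H\times H$ acts on $R\times R$ from the left, and so on $\Omega_1$. It permutes the components of $\Omega_1$ transitively, by Lemma \ref{components}. The maps $\partial\circ(h_0,h_1)$ and $\partial$ differ by
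\[ (r_0,r_1)\longmapsto(h_1r_1-r_1)-(h_0r_0-r_0). \]
This is a sum of two maps to $J$ that factor through the projective $\Z R$, so it is zero on $\Tor_1$. Thus all components of $\Omega_1$ have the same image in $H_2(\C;A)$, and that image is everything. Finally, any first homology class of a connected space is represented by a loop.
\end{proof}

\begin{prop}\label{necklace}
For each nonzero $z\in H_2(\C;A)$, there are a finite presheaf $P$ with $B\,\el(P)\simeq S^1$ and a map $\gamma\colon P\to R\times R$ such that $\sigma_\gamma$ sends a generator of $H_1(\el(P);A)\cong A$ to $z$.
\end{prop}
\begin{proof}
Put $W=R\times R$. Choose a loop as in Lemma \ref{loops} and project it to $\el(W)$. The projected loop is essential because $z\ne0$. An arrow $f\colon(c,wf)\to(c',w)$ is homotopic to the zigzag through $(0,wfx_c)$ with labels $x_c$ and $fx_c$. So the loop is freely homotopic to a closed zigzag
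\[ w_1\xleftarrow{\,a_1\,}v_1\xrightarrow{\,a_2'\,}w_2\xleftarrow{\,a_2\,}v_2\longrightarrow\cdots\longleftarrow v_m\xrightarrow{\,a_1'\,}w_1. \]
Here $w_i\in W(c_i)$, $v_i\in W(0)$ and $a_i,a_i'\colon0\to c_i$, with $v_i=w_ia_i=w_{i+1}a'_{i+1}$ and indices modulo $m$. Take $m$ minimal.

We claim that $a_iH\ne a_i'H$ for all $i$. Suppose $a_i=a_i'h$, so that $v_i=v_{i-1}h$. If $m\ge2$, the part of the zigzag from $w_{i-1}$ to $w_{i+1}$ is homotopic to $w_{i-1}\leftarrow v_i\to w_{i+1}$, with labels $a_{i-1}h$ and $a'_{i+1}$. This contradicts minimality. If $m=1$, then $h=1$ because $H$ acts freely on $W(0)$, and the loop is null. This proves the claim.

The maps $a_i,a_i'\colon R\to\C(-,c_i)$ are split monomorphisms. Their images are disjoint, since an equation $a_ir=a_i'r'$ with $r,r'\in R(d)$ would give $a_iH=a_i'H$ on composing with $x_d$. Let $P$ be the pushout of
\[ \coprod_i\C(-,c_i)\longleftarrow\coprod_i(R\sqcup R)\longrightarrow\coprod_iR, \]
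which identifies $a_ir$ with $a'_{i+1}r$ for all $r$. The left-hand map is a monomorphism. So $B\,\el(P)$ is the corresponding homotopy pushout of finite sets, which is a circle. The elements $w_i$ define a map $\gamma\colon P\to W$ carrying this circle to the zigzag.

The $G$-covering of $\el(P)$ is trivial, since $P$ maps to the representable $R$. Each of its sheets gives a generator of $H_1(\el(P);A)\cong A$. One of them is carried to the chosen loop in $\Omega_1$, up to free homotopy.
\end{proof}

\subsection{From Anchored Categories to Monoids}

\begin{theo}\label{main}
A space is homotopy equivalent to the classifying space of a finite monoid if and only if it is homotopy equivalent to the classifying space of an anchored category.
\end{theo}
\begin{proof}
One direction is Example \ref{monoid}. For the other, let $\D$ be anchored and in the form given by Lemma \ref{normal}. Put $G=\pi_1\D$ and $A=\Z G$. Consider functors $\D\to\C$ such that
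\begin{enumerate}
\item $\C$ is grounded;
\item the functor is bijective on $\pi_1$;
\item $H_n(\C,\D;A)=0$ for $n\neq2$.
\end{enumerate}
Construction \ref{grounding} provides one, by Lemma \ref{groundpi} and Proposition \ref{groundhom}. For it, $H_2(\C,\D;A)\oplus A^m$ is free of finite rank for some $m$.

Cap $\C$ using the coproduct of $m+1$ copies of $R$, with $\gamma_0$ and $\gamma_1$ both equal to the fold map to $R$. By Proposition \ref{caphom}, the three conditions persist, and there is a split exact sequence
\[ 0\to H_2(\C,\D;A)\to H_2(\C^+,\D;A)\to A^m\to0. \]
So we may assume that $H_2(\C,\D;A)$ is free, say of rank $k$.

Suppose $k>0$. The universal covering of $\D$ has no first homology, so $H_2(\C;A)\to H_2(\C,\D;A)$ is surjective. Choose $z$ mapping to a basis element. Cap $\C$ along the map $P\to R\times R$ of Proposition \ref{necklace}. By Proposition \ref{caphom}, the fundamental group is unchanged, and $H_*(\C^+,\C;A)$ is $A$, concentrated in degree $3$. By Lemma \ref{boundary}, the boundary map
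\[ H_3(\C^+,\C;A)\longrightarrow H_2(\C,\D;A) \]
sends a generator to the chosen basis element. Hence $\D\to\C^+$ satisfies the three conditions, and its relative $H_2$ is free of rank $k-1$.

After $k$ such steps we have an equivalence from $\D$ to a grounded category. Proposition \ref{onemonoid} finishes the proof.
\end{proof}

\begin{example}
Every simply connected finite category is anchored, so its classifying space is that of a finite monoid.
\end{example}

\begin{example}\label{borel}
Let a finite group $G$ act simplicially on a simply connected finite complex $K$. By Thomason's theorem \cite{Thomason}, the Borel construction $K\times_GEG$ is the classifying space of the semidirect product of the face poset with $G$. The fundamental group is $G$, and the endomorphisms of a simplex form its stabilizer. So if $G$ fixes a point of $K$, then $K\times_GEG$ is the classifying space of a finite monoid.
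\end{example}

\begin{example}
Every connected covering space of the classifying space of a finite monoid is again the classifying space of a finite monoid. Indeed, it is $B\,\el(T)$ for a finite transitive set $T$ over the fundamental group. The endomorphisms of a point of $T$ surject onto its stabilizer, so $\el(T)$ is anchored.
\end{example}

\section{Consequences}

This section examines the anchoring condition and then applies Theorem \ref{main} to two classes of spaces.

\subsection{A Fixed-Point Criterion}

Theorem \ref{main} asks for \emph{some} anchored model of a space. When the fundamental group is a $p$-group, any one finite model decides the matter. The input is a consequence of Sullivan's fixed-point conjecture \cite{Jackowski}, \cite{Carlsson}: if a finite $p$-group $\Pi$ acts simplicially on a finite complex $Q$ and there is an equivariant map $E\Pi\to Q$, then $\Pi$ fixes a point of $Q$.

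\begin{prop}\label{sylow}
Let $\D$ be a finite connected category with universal functor $\phi\colon\D\to G$. Suppose that there are a finite group $H$ and a map $BH\to B\D$ that is surjective on $\pi_1$. Then for each prime $p$, there is an object $d$ such that $\phi(\End(d))$ contains a Sylow $p$-subgroup of $G$.
\end{prop}
\begin{proof}
The universal covering of $\D$ is the finite category $\widetilde\D$ with objects $(d,g)$ and an arrow $(d,g)\to(d',\phi(f)g)$ for each $f\colon d\to d'$. Let $Q$ be its poset reflection, which identifies two objects when there are arrows between them in both directions. The group $G$ acts on $\widetilde\D$ and $Q$ by right translation. The given map lifts to an $H$-equivariant map $EH\to B\widetilde\D\to BQ$.

So a Sylow $p$-subgroup of $H$ fixes a point of $BQ$. It then preserves a chain of $Q$, and hence fixes an element, say the class of $(d,g)$. Its image in $G$ is a Sylow $p$-subgroup $\Pi$. For each $k\in\Pi$ there is an arrow $(d,g)\to(d,gk)$. This says that $g\Pi g^{-1}\subseteq\phi(\End(d))$.
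\end{proof}

\begin{theo}\label{pgroup}
Let $\D$ be a finite connected category whose fundamental group is a finite $p$-group. The following are equivalent.
\begin{enumerate}
\item $B\D$ is homotopy equivalent to the classifying space of a finite monoid.
\item There are a finite group $H$ and a map $BH\to B\D$ that is surjective on $\pi_1$.
\item $\D$ is anchored.
\end{enumerate}
The implication from (1) to (2) holds without any hypothesis on the fundamental group.
\end{theo}
\begin{proof}
Example \ref{monoid} and Lemma \ref{normal} show that (1) implies (2). Proposition \ref{sylow} shows that (2) implies (3), and Theorem \ref{main} shows that (3) implies (1).
\end{proof}

\begin{cor}
A finite complex that is the classifying space of a finite monoid is simply connected. If $G$ is a $p$-group in Example \ref{borel}, then $K\times_GEG$ is the classifying space of a finite monoid if and only if $G$ fixes a point of $K$.
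\end{cor}
\begin{proof}
A finite complex is equivalent to a finite poset, which has only identity endomorphisms. By Proposition \ref{sylow}, all Sylow subgroups of its finite fundamental group are trivial. The second statement is the equivalence of (1) and (3).
\end{proof}

\begin{remark}
The implication from (1) to (3) fails for general finite groups. The group $A_5$ acts without fixed points on a contractible finite complex \cite{FR}. The category of Example \ref{borel} is then equivalent to $A_5$ but is not anchored.
\end{remark}

\subsection{Postnikov Stages}

By the last corollary, a nontrivial fundamental group can prevent a space from being realized. It turns out that, for finite fundamental groups, no such obstruction is visible in a finite range of degrees.

\begin{lemma}\label{cells}
Let $\D$ be a finite connected category, $K$ a finite connected complex, and $K\to B\D$ a map. The mapping cone is equivalent to a finite category containing $\D$ as a full subcategory.
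\end{lemma}
\begin{proof}
We may take $K$ simplicial. By Kan's $\mathrm{Ex}^\infty$ construction \cite{Kan}, the map is homotopic to a simplicial map from an iterated barycentric subdivision of $K$ to the nerve of $\D$. That is, it comes from a functor $\mathscr P\to\D$ on a finite poset. The Grothendieck construction of the span $1\leftarrow\mathscr P\to\D$ is finite and contains $\D$ as a full subcategory. It models the homotopy pushout by \cite{Thomason}.
\end{proof}

The fundamental group of the cone is a quotient of that of $\D$. So the new category is anchored whenever $\D$ is, and Theorem \ref{main} recovers the mapping cone theorem of \cite{BenBassat}.

\begin{lemma}\label{section}
Let $X$ be a connected $n$-type with finite fundamental group. There are a finite group $H$ and a map $BH\to X$ that is surjective on $\pi_1$.
\end{lemma}
\begin{proof}
Climb the Postnikov tower, starting from $B\pi_1X=P_1X$. Given such a map $BH\to P_{i-1}X$ with $i\ge2$, the obstruction to lifting it to $P_iX$ is a class in $H^{i+1}(H;\pi_iX)$. Choose a surjection $\Phi\to H$ from a free profinite group. Such a group has cohomological dimension at most $1$, and hence strict cohomological dimension at most $2$ \cite[I, \S\S3.2 and 3.4]{Serre}. So $H^{i+1}(\Phi;\pi_iX)=0$. This group is the colimit of the groups $H^{i+1}(H';\pi_iX)$ over the finite quotients $H'$ of $\Phi$ lying above $H$ \cite[I, \S2.2]{Serre}. The obstruction therefore vanishes on some $H'$. Replace $H$ by $H'$ and lift.
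\end{proof}

\begin{theo}\label{ntypes}
Let $n\ge1$ and let $X$ be a connected $n$-type. There is a finite monoid $M$ with $P_nBM\simeq X$ if and only if $\pi_1X$ is finite and $\pi_2X,\dots,\pi_nX$ are finitely generated.
\end{theo}
\begin{proof}
A connected complex with finite skeleta and finite fundamental group has finitely generated homotopy groups, by Serre's theorem applied to its universal covering. This proves necessity.

Conversely, Lemma \ref{section} gives a 1-connected map $X_1=BH\to X$. Suppose $X_k\to X$ is $k$-connected and $X_k$ is obtained from $BH$ by attaching finitely many cells of dimension at least $2$. The homotopy groups of $X_k$ are finitely generated. So finitely many $(k+1)$-cells suffice to kill the kernel on $\pi_k$ and make the map surjective on $\pi_{k+1}$. This gives a $(k+1)$-connected map $X_{k+1}\to X$. Then $P_nX_{n+1}\simeq X$. By Lemma \ref{cells}, $X_{n+1}$ is the classifying space of an anchored category, and Theorem \ref{main} applies.
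\end{proof}

\subsection{Fusion Systems}

A saturated fusion system over a finite $p$-group $S$ has a centric linking system $\LL$, unique up to isomorphism \cite{Chermak}. This is a finite connected category in which $S$ is an object, with a homomorphism $S\to\End(S)$. The classifying space of the fusion system is $(B\LL)^\wedge_p$. It need not be the $p$-completed classifying space of any finite group, as the 2-local examples of Levi and Oliver show \cite{LO}. Finite monoids, however, are enough.

We use one fact from the proof of Proposition 1.12 of \cite{BLO}. If $N\subseteq\pi_1(\LL,S)$ is the normal subgroup generated by the elements of finite order prime to $p$, then $S$ surjects onto $G=\pi_1(\LL,S)/N$.

\begin{theo}\label{fusion}
For every centric linking system $\LL$ at the prime $p$, there are a finite monoid $M$ and a map $B\LL\to BM$ that is an isomorphism on mod $p$ homology. In particular $(BM)^\wedge_p\simeq(B\LL)^\wedge_p$.
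\end{theo}
\begin{proof}
We use a $p$-local form of Quillen's plus construction. The group $N$ has finite index in a finitely generated group, so it is finitely generated. Its abelianization is generated by elements of order prime to $p$, so it is finite of some order $m$ prime to $p$. Attach 2-cells $e_1,\dots,e_r$ to $B\LL$ along generators of $N$. The resulting space $X'$ has fundamental group $G$, and there is an exact sequence
\[ \pi_2X'=H_2(X';\Z G)\longrightarrow H_2(X',B\LL;\Z G)=(\Z G)^r\longrightarrow H_1(B\LL;\Z G)=N^{\mathrm{ab}}. \]
So each $me_i$ lifts to $\pi_2X'$. Attach 3-cells along such lifts, obtaining $X$. The relative cellular chain complex of $(X,B\LL)$ is multiplication by $m$ on $\Z^r$, which is acyclic mod $p$.

By Lemma \ref{cells}, $X$ is equivalent to a finite category containing $\LL$. This category is anchored at $S$, since $S$ surjects onto $G=\pi_1X$. Theorem \ref{main} gives $X\simeq BM$. The last statement follows because a mod $p$ homology equivalence becomes an equivalence on $p$-completion \cite[I.5.5]{BK}.
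\end{proof}

\section{Prospectus}

We end with two questions that the results above leave open.

\subsection{An Invariant Form of Anchoring}

Condition (2) of Theorem \ref{pgroup} is homotopy invariant, and it is necessary for every fundamental group. Is it also sufficient, for the classifying space of any finite connected category? The example of $A_5$ shows that a proof would have to change the given model. It would have to turn a homotopy fixed point of the universal covering into an actual fixed object of some other finite category.

\subsection{Finite Categories}

Among simply connected spaces, Theorem \ref{main} shows that finite monoids and finite categories realize the same homotopy types. There are only countably many of these, whereas Theorem \ref{ntypes} imposes no condition on any single Postnikov stage beyond finite generation. The remaining constraints therefore involve infinitely many degrees at once, and it would be interesting to describe them topologically.

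\end{document}
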